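\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\bk}{\breve{k}}
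\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Representability of $p$-adic Deligne--Lusztig spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a connected reductive group over a non-archimedean local field, we study the analogues of Deligne--Lusztig varieties proposed by Lusztig. We prove that they are ind-schemes for every unramified maximal torus and every Borel subgroup containing it, which answers a question of Boyarchenko. Moreover, we show that the basic example $X_w(1)$ is never a scheme unless $w$ is a Coxeter element of a standard Levi subgroup, even when $w$ has minimal length in its conjugacy class.
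\end{abstract}

\section{Introduction}

A $p$-adic version of the construction of Deligne--Lusztig (\cite{DL}) was proposed by Lusztig (\cite{Lus}) as a way to realize supercuspidal representations geometrically. This paper is concerned with the algebro-geometric nature of the resulting spaces. Let $k$ be a non-archimedean local field with residue field $\FF_q$, and let $\bk$ be the completion of its maximal unramified extension. Let $G$ be a connected reductive group over $k$, with Frobenius automorphism $F$ of $G(\bk)$. We take a maximal torus $T\subset G$ which splits over $\bk$, and the unipotent radical $U$ of a Borel subgroup of $G_{\bk}$ containing $T_{\bk}$. Then $G(k)\times T(k)$ acts on the set
\begin{equation}\label{intro-X}
X_U=\{g\in G(\bk) \mid g^{-1}F(g)\in F(U)(\bk)\}\big/ (U\cap F(U))(\bk).
\end{equation}
Lusztig suggested viewing $X_U$ as an infinite-dimensional variety over $\overline{\FF}_q$ and studying its homology. Boyarchenko (\cite[Problem 1]{Boy}) asked to make this precise for an arbitrary pair $(G,T)$: to give $X_U$ the structure of an ind-scheme, and to define homology groups which are smooth representations of $G(k)\times T(k)$.

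The numerator of \eqref{intro-X} is closed in the loop group of $G$, so the difficulty lies in the quotient. The variety $G/U$ is quasi-affine but not affine, and the loop functor does not preserve open immersions. Division algebras were treated by Boyarchenko (\cite{Boy}) and Chan (\cite{Chan}), and Coxeter tori in inner forms of $\GL_n$ by Chan--Ivanov (\cite{CI}).

For an unramified group $G$, an element $w$ of its Weyl group $W$ and $b\in G(\bk)$, Ivanov (\cite{Iva-arc}) defined functors $X_w(b)$ and $\dot{X}_{\dot{w}}(b)$ on perfect algebras. They are subfunctors of the loop spaces of $G/B$ and $G/U$ respectively, and the second one is a version of \eqref{intro-X} (see \S\ref{subsec-Xw}). He proved that they are ind-schemes when $w$ has minimal length in its twisted conjugacy class, which answers the question in part. His method, adapted from Bonnaf\'e--Rouquier (\cite{BR}), embeds them in the loop space of an affine variety. It requires a twisted power of $w$ to be divisible, in the braid monoid, by the longest element supported on the same simple reflections. This condition can fail even for elliptic elements (see \S\ref{ex-elliptic}).

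In this paper, we remove all conditions on the torus and on the Borel subgroup. We also allow parabolic subgroups.

\begin{thm1}[Theorem \ref{thm-main}]
Let $G$ be a connected reductive group over $k$ which splits over $\bk$.
\begin{enumerate}[\upshape(1)]
\item For the unipotent radical $U$ of any parabolic subgroup of $G_{\bk}$, the functor $X_U$ is an ind-scheme.
\item If $G$ is unramified, then $\dot{X}_{\dot{w}}(b)$ is an ind-scheme for all $w\in W$, all lifts $\dot{w}$ and all $b\in G(\bk)$.
\end{enumerate}
\end{thm1}

In (1), the quotient is taken naively for each perfect algebra, without sheafification. Smooth homology representations are then obtained by a formal construction (Corollary \ref{cor-homology}). We do not compute these representations here.

The proof rests on the following observation. Consider a family of points of $G/U$ which is allowed to degenerate inside an affine variety containing $G/U$. The Deligne--Lusztig equation forces the degeneracy locus to be stable under Frobenius. We show that the emptiness of such a locus can be tested on the points of the base, so that it is an open condition. The argument applies to any correspondence with an affine projection to a quasi-affine variety (Theorem \ref{thm-corr}). For the spaces of flags, it gives the following.

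\begin{thm2}[Theorem \ref{thm-flag}]
Assume that $G$ is unramified, with Frobenius $\sigma$, and that $w\sigma$ fixes no nonzero linear combination of simple coroots with non-negative coefficients. Then $X_w(b)$ is an ind-scheme for all $b\in G(\bk)$. In particular, this holds for every elliptic $w$.
\end{thm2}

We do not know whether the assumption on $w$ in Theorem 2 can be dropped.

Our last result concerns representability by schemes. When $w$ is a Coxeter element and $b$ is basic, $X_w(b)$ is a disjoint union of affine schemes, by work of Ivanov (\cite{Iva-Cox}) for classical groups and of Nie (\cite{Nie}) in general. On the other hand, it is shown in \cite{Iva-arc} that elements which are not of minimal length can give spaces which are not schemes. We prove that minimal length is not sufficient. We call $w$ a \emph{partial Coxeter element} if it is a product of simple reflections lying in pairwise distinct $\sigma$-orbits.

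\begin{thm3}[Theorem \ref{thm-notscheme}]
Assume that $G$ is unramified and that $w$ is not a partial Coxeter element. Then $X_w(1)$ is not a scheme, and neither is $\dot{X}_{\dot{w}}(1)$ for a suitable lift $\dot{w}$.
\end{thm3}

Thus ind-schemes are unavoidable in Theorems 1 and 2, and the decomposition found in \cite{Iva-Cox} and \cite{Nie} has no analogue for any other elliptic element when $b=1$. Examples are given in \S\ref{sec-examples}.

\section{$p$-adic Deligne--Lusztig spaces}

\subsection{Notation}

Let $k$ be a non-archimedean local field, with ring of integers $\Ocal_k$, uniformizer $\varpi$ and residue field $\FF_q$ of characteristic $p$. We put $\FF=\overline{\FF}_q$, and write $\Perf$ for the category of perfect $\FF$-algebras. For $R\in\Perf$, we use the following notation.
\begin{itemize}
\item $\WW(R)$ is $W(R)\otimes_{W(\FF_q)}\Ocal_k$ if $k$ has characteristic $0$, and $R[[\varpi]]$ otherwise. We put $\LL(R)=\WW(R)[1/\varpi]$ and $\bk=\LL(\FF)$.
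\item Every $f\in\LL(R)$ has a unique expansion $f=\sum_{n\gg-\infty}[f_n]\varpi^n$, where $[\,\cdot\,]$ is the Teichm\"uller map. We call the $f_n\in R$ the \emph{coefficients} of $f$.
\item $\sigma$ is the automorphism $\sum [f_n]\varpi^n\mapsto\sum[f_n^q]\varpi^n$ of $\LL(R)$.
\item $\|f\|=\max\{q^{-n}\mid f_n\neq 0\}$, with $\|0\|=0$. This makes $\LL(R)$ a Banach algebra over $\bk$. The norm does not increase under the maps $\LL(R)\to\LL(R')$, and it is multiplicative if $R$ is a domain. We extend it to vectors and matrices by taking the maximum over the entries.
\end{itemize}

\subsection{Loop spaces}

We view perfect schemes over $\FF$ as functors on $\Perf$, and we say that a functor \emph{is a scheme} if it is of this form. A functor $X$ is an \emph{ind-scheme} if $X=\varinjlim_n X_n$ for a sequence of closed immersions $X_0\subset X_1\subset\cdots$ of perfect schemes. It is \emph{ind-affine} if the $X_n$ can be taken to be affine. An open subfunctor of an ind-scheme is an ind-scheme, and a closed subfunctor of an ind-affine ind-scheme is ind-affine.

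For a $\bk$-scheme $Y$, its loop space is the functor $LY\colon R\mapsto Y(\LL(R))$. Let $Y^\sigma$ be the base change of $Y$ along $\sigma\colon\bk\to\bk$. Base change of points gives a map $\sigma\colon LY\to LY^\sigma$. For a regular function $f$ on $Y$ and $y\in LY(R)$, we have
\begin{equation}\label{eq-sigma}
f^\sigma(\sigma(y))=\sigma(f(y)).
\end{equation}
If $Y$ is defined over $k$, we identify $Y^\sigma$ with $Y$.

\begin{lemma}\label{lem-affine}
If $Y$ is affine of finite type over $\bk$, then $LY$ is ind-affine.
\end{lemma}

\begin{proof}
The functor $R\mapsto(\varpi^{-n}\WW(R))^N$ is an affine scheme, with the coefficients as coordinates. Hence $L\AA^N$ is ind-affine. An element of $\LL(R)$ maps to zero in $\LL(R')$ if and only if all its coefficients map to zero in $R'$. Therefore $LY$ is closed in $L\AA^N$ if $Y$ is closed in $\AA^N$.
\end{proof}

\subsection{Lusztig's construction}\label{subsec-Lusztig}

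Let $G$ be a connected reductive group over $k$ which splits over $\bk$. We write $F$ for the map $\sigma\colon LG\to LG$, and $F(H)=H^\sigma$ for a subgroup $H\subset G_{\bk}$. Let $P\subset G_{\bk}$ be a parabolic subgroup with unipotent radical $U$.

\begin{definition}
For $R\in\Perf$, we put
\[
X_U(R)=\{g\in LG(R)\mid g^{-1}F(g)\in LF(U)(R)\}\big/L(U\cap F(U))(R),
\]
where two elements are identified if they differ by right multiplication by an element of $L(U\cap F(U))(R)$.
\end{definition}

If $P$ has a Levi subgroup $M$ defined over $k$, then $G(k)\times M(k)$ acts on $X_U$ by $(\gamma,m)\cdot g=\gamma gm^{-1}$. When $P$ is a Borel subgroup, $X_U(\FF)$ is the set \eqref{intro-X}.

\begin{lemma}\label{lem-homog}
Let $U$ and $U'$ be the unipotent radicals of two parabolic subgroups of $G_{\bk}$, and put $H=U\cap U'$.
\begin{enumerate}[\upshape(1)]
\item The variety $G/U$ is quasi-affine.
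\item The projection $G/H\to G/U'$ is an affine morphism.
\item We have $L(G/H)(R)=LG(R)/LH(R)$ for all $R\in\Perf$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chevalley's theorem, $U$ is the stabilizer of a line in a representation of $G_{\bk}$. Since $U$ has no nontrivial character, it is the stabilizer of a vector. This proves (1).

The two parabolic subgroups contain a common split maximal torus, and $H$ is the product of the root groups common to $U$ and $U'$. Hence $H$ is split unipotent and $U'/H$ is an affine space. The base change of $G/H\to G/U'$ along $G\to G/U'$ is $G\times U'/H\to G$, so (2) follows by faithfully flat descent. Finally, $H$ is a successive extension of copies of $\GG_{\mathrm{a}}$, so every $H$-torsor over an affine scheme is trivial. This gives (3).
\end{proof}

\subsection{The spaces $X_w(b)$ and $\dot{X}_{\dot{w}}(b)$}\label{subsec-Xw}

Assume that $G$ is unramified. We fix a maximal torus and a Borel subgroup $T\subset B$ over $k$, and now write $U$ for the unipotent radical of $B$. Let $W$ be the Weyl group of $G_{\bk}$ and $S$ the set of simple reflections. The Frobenius $\sigma$ acts on $X^*(T)$, $W$ and $S$. An element $w\in W$ is \emph{elliptic} if $w\sigma$ fixes no nonzero vector in the span of the coroots.

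We put $\Bcal=(G/B)_{\bk}$. For $w\in W$ and a lift $\dot{w}\in N_G(T)(\bk)$, let $\Ocal(w)\subset\Bcal^2$ be the $G$-orbit of $(B,\dot{w}B)$, and let $\dot{\Ocal}(\dot{w})\subset(G/U)_{\bk}^2$ be the $G$-orbit of $(U,\dot{w}U)$.

\begin{definition}[\cite{Iva-arc}]
For $b\in G(\bk)$ and $R\in\Perf$, we put
\begin{align*}
X_w(b)(R)&=\{x\in L\Bcal(R)\mid (x,b\sigma(x))\in L\Ocal(w)(R)\},\\
\dot{X}_{\dot{w}}(b)(R)&=\{x\in L(G/U)(R)\mid (x,b\sigma(x))\in L\dot{\Ocal}(\dot{w})(R)\}.
\end{align*}
\end{definition}

There is a natural map $\dot{X}_{\dot{w}}(b)\to X_w(b)$. If $\dot{w}=g^{-1}\sigma(g)$ with $g\in G(\bk)$, then right translation by $g^{-1}$ identifies $\dot{X}_{\dot{w}}(1)$ with the functor $X_{gUg^{-1}}$ of \S\ref{subsec-Lusztig}.

\section{The ind-scheme structure}

\subsection{Frobenius-stable ideals}

An ideal of $\LL(R)$ which is nonzero over every point of $\Spec R$ need not be the unit ideal (see \S\ref{ex-plane}). We show that this cannot happen for Frobenius-stable ideals. We use Frobenius to push a zero towards the boundary, a device which is familiar from the theory of the Fargues--Fontaine curve (\cite{FF}).

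\begin{proposition}\label{prop-ideal}
Let $R\in\Perf$, and let $I\subset\LL(R)$ be an ideal such that $\sigma(I)\subset\sqrt{I}$. Fix a set of generators of $I$, and let $J\subset R$ be the ideal generated by their coefficients. Then $I=\LL(R)$ if and only if $J=R$.
\end{proposition}

\begin{proof}
If $J$ lies in a maximal ideal with residue field $\kappa$, then $I$ maps to zero in $\LL(\kappa)$. Hence $I\neq\LL(R)$.

Conversely, assume that $J=R$ and that $I$ lies in a maximal ideal $\mathfrak{m}$. Maximal ideals of a Banach algebra are closed, and a nonzero Banach algebra has a nonzero bounded multiplicative seminorm by \cite[Theorem 1.2.1]{Ber}. Applying this to $\LL(R)/\mathfrak{m}$, we obtain a multiplicative seminorm $|\cdot|$ on $\LL(R)$ which vanishes on $\sqrt{I}$ and satisfies $|1|=1$ and $|\cdot|\leq\|\cdot\|$. It is non-archimedean, we have $|\varpi|=q^{-1}$, and $|[r]|\leq 1$ for all $r\in R$.

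Write $1=\sum_i r_ic_i$, where $r_i\in R$ and the $c_i$ are coefficients of generators of $I$. Then $1-\sum_i[r_i][c_i]\in\varpi\WW(R)$, so $|[c_i]|=1$ for some $i$. Hence there are $f=\sum_n[f_n]\varpi^n\in I$ and an index $j$ with $|[f_j]|=1$. We take the smallest such $j$ for this $f$. For $m\geq 0$, we have
\[
\sigma^m(f)\equiv\sum_{n<j}[f_n]^{q^m}\varpi^n+[f_j]^{q^m}\varpi^j \pmod{\varpi^{j+1}\WW(R)}.
\]
The first sum is finite, and its seminorm tends to $0$ as $m\to\infty$. It follows that $|\sigma^m(f)|=q^{-j}$ for large $m$. On the other hand, the assumption implies $\sigma(\sqrt{I})\subset\sqrt{I}$, so $|\sigma^m(f)|=0$ for all $m\geq 0$. This is a contradiction.
\end{proof}

\subsection{Frobenius correspondences}

\begin{definition}
A Frobenius correspondence consists of $\bk$-schemes $Y$, $Z$ of finite type and morphisms $p_1\colon Z\to Y$ and $p_2\colon Z\to Y^\sigma$. Its fixed point functor is given by
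\[
\Fix(Z)(R)=\{z\in LZ(R)\mid p_2(z)=\sigma(p_1(z))\}.
\]
\end{definition}

\begin{theorem}\label{thm-corr}
Assume that $Y$ is quasi-affine and that $p_2$ is an affine morphism. Then $\Fix(Z)$ is an open subfunctor of an ind-affine ind-scheme. In particular, it is an ind-scheme.
\end{theorem}

\begin{proof}
We first extend the correspondence to affine schemes. Choose an open immersion of $Y$ into an affine $\bk$-scheme $\overline{Y}$ of finite type, and functions $f_1,\dots,f_r$ on $\overline{Y}$ whose common zero set is $\overline{Y}\setminus Y$. Put $g_i=p_2^*(f_i^\sigma)\in\Gamma(Z,\Ocal_Z)$. The open subsets $Z_i=\{g_i\neq 0\}$ cover $Z$, and they are affine because $p_2$ is affine. The coordinate ring of $Z_i$ is $\Gamma(Z,\Ocal_Z)[1/g_i]$, and it is finitely generated. Hence there is a finitely generated subalgebra $C\subset\Gamma(Z,\Ocal_Z)$ which contains the pull-backs of all functions on $\overline{Y}$ and $\overline{Y}{}^\sigma$, and satisfies $C[1/g_i]=\Gamma(Z,\Ocal_Z)[1/g_i]$ for all $i$.

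Put $\overline{Z}=\Spec C$. Then $Z\to\overline{Z}$ is an open immersion, and $p_1$, $p_2$ extend to morphisms $\overline{p}_1\colon\overline{Z}\to\overline{Y}$ and $\overline{p}_2\colon\overline{Z}\to\overline{Y}{}^\sigma$ such that
\begin{equation}\label{eq-legs}
\overline{p}_2^{\,-1}(Y^\sigma)=Z\subset\overline{p}_1^{\,-1}(Y).
\end{equation}
The equation $\overline{p}_2(z)=\sigma(\overline{p}_1(z))$ amounts to the vanishing of finitely many elements of $\LL(R)$. So $\Fix(\overline{Z})$ is closed in $L\overline{Z}$, and it is ind-affine by Lemma \ref{lem-affine}.

We show that $\Fix(Z)=\Fix(\overline{Z})\cap LZ$ is open in $\Fix(\overline{Z})$. Let $z\in\Fix(\overline{Z})(R)$ and $y=\overline{p}_1(z)$. Let $I\subset\LL(R)$ be the ideal generated by $f_1(y),\dots,f_r(y)$, and let $J\subset R$ be the ideal generated by the coefficients of these elements. By \eqref{eq-sigma}, the ideal $\sigma(I)$ is generated by the $g_i(z)$. Pulling back \eqref{eq-legs} to $\Spec\LL(R)$, we find that $z^{-1}(Z)$ is the complement of $V(\sigma(I))$, and that $V(I)\subset V(\sigma(I))$. The latter inclusion means that $\sigma(I)\subset\sqrt{I}$.

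The same statements hold after any base change $R\to R'$ in $\Perf$. Since $\sigma$ is an automorphism of $\LL(R')$, Proposition \ref{prop-ideal} gives
\[
z_{R'}\in LZ(R')\iff I\,\LL(R')=\LL(R')\iff JR'=R'.
\]
Thus the pull-back of $\Fix(Z)$ along $z$ is the open subscheme $\Spec R\setminus V(J)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
The functors $X_U$ of \S\ref{subsec-Lusztig} and $\dot{X}_{\dot{w}}(b)$ of \S\ref{subsec-Xw} are open subfunctors of ind-affine ind-schemes. In particular, they are ind-schemes.
\end{theorem}

\begin{proof}
For $X_U$, we put $Y=G/U$ and $Z=G/(U\cap F(U))$. Then $Y^\sigma=G/F(U)$, and we let $p_1$, $p_2$ be the projections. The image of $g\in LG(R)$ in $LZ(R)$ lies in $\Fix(Z)(R)$ if and only if $g^{-1}F(g)\in LF(U)(R)$. Hence $X_U=\Fix(Z)$ by Lemma \ref{lem-homog}(3).

For $\dot{X}_{\dot{w}}(b)$, we put $Y=Y^\sigma=(G/U)_{\bk}$ and $Z=\dot{\Ocal}(\dot{w})\simeq G/(U\cap\dot{w}U\dot{w}^{-1})$, with $p_1(x,x')=x$ and $p_2(x,x')=b^{-1}x'$. Then $\dot{X}_{\dot{w}}(b)=\Fix(Z)$.

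In both cases, $Y$ is quasi-affine and $p_2$ is affine by Lemma \ref{lem-homog}. We conclude by Theorem \ref{thm-corr}.
\end{proof}

\subsection{Spaces of flags}

We keep the setting of \S\ref{subsec-Xw}. Since $\Bcal$ is projective, we replace it by a variety of chains of flags, as in \cite{BR} and \cite{Iva-arc}. Thanks to Theorem \ref{thm-corr}, this variety only needs to be quasi-affine. We check this by exhibiting an ample line bundle which is trivial, as Haastert (\cite{Haa}) did for classical Deligne--Lusztig varieties.

\begin{theorem}\label{thm-flag}
Assume that $w\sigma$ fixes no nonzero linear combination of simple coroots with non-negative real coefficients. Then $X_w(b)$ is an open subfunctor of an ind-affine ind-scheme for all $b\in G(\bk)$.
\end{theorem}

\begin{proof}
Let $E$ be the real span of the roots, and let $d\geq 1$ be the order of $w\sigma$ on $E$. We claim that $(w\sigma-1)E$ meets the open dominant chamber. Otherwise, there is a nonzero linear form on $E$ which vanishes on $(w\sigma-1)E$ and is non-negative on the chamber. Such a form is a non-negative combination of simple coroots fixed by $w\sigma$, contrary to the assumption. Since $(w\sigma-1)E$ is a rational subspace, it therefore contains a regular dominant element $\lambda$ of the root lattice. We have
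\begin{equation}\label{eq-norm}
\sum_{i=0}^{d-1}(w\sigma)^i\lambda=0.
\end{equation}

For $n\geq 0$, let $Y_n\subset\Bcal^{n+1}$ be the locally closed subvariety of tuples $(x_0,\dots,x_n)$ with $(x_i,x_{i+1})\in\Ocal(\sigma^i(w))$ for $0\leq i<n$. We put $Y=Y_{d-1}$ and $Z=Y_d$, with
\[
p_1(x_0,\dots,x_d)=(x_0,\dots,x_{d-1}),\qquad p_2(x_0,\dots,x_d)=(b^{-1}x_1,\dots,b^{-1}x_d).
\]
A point of $\Fix(Z)$ satisfies $x_{i+1}=b\sigma(x_i)$ for all $i$, so the projection to $x_0$ identifies $\Fix(Z)$ with $X_w(b)$. Up to translation by $b$, the morphism $p_2$ is a base change of the second projection $\Ocal(w)\to\Bcal$. Hence it is affine.

Write $\Lcal(\chi)$ for the equivariant line bundle on $\Bcal$ attached to $\chi\in X^*(T)$, normalized so that it is ample for regular dominant $\chi$. For $v\in W$, an equivariant line bundle on $\Ocal(v)$ is determined by the character of $T$ on its fiber at $(B,\dot{v}B)$. Thus $\pr_2^*\Lcal(\chi)\simeq\pr_1^*\Lcal(v\chi)$ on $\Ocal(v)$. It follows that the ample line bundle
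\[
\Lcal(\lambda)\boxtimes\Lcal(\sigma\lambda)\boxtimes\cdots\boxtimes\Lcal(\sigma^{d-1}\lambda)
\]
on $\Bcal^d$ restricts on $Y$ to the pull-back of $\Lcal(\sum_{i=0}^{d-1}(w\sigma)^i\lambda)$ by $x_0$. This is trivial by \eqref{eq-norm}. So $\Ocal_Y$ is ample, which means that $Y$ is quasi-affine. Now Theorem \ref{thm-corr} applies.
\end{proof}

\subsection{Homology}

We return to the setting of \S\ref{subsec-Lusztig}, and assume that $P$ has a Levi subgroup $M$ defined over $k$. Put $\Gamma=G(k)\times M(k)$ and $X=X_U$. By Theorem \ref{thm-main}, we have $X=\varinjlim_n X_n$ with $X_n$ separated.

For a compact open subgroup $K\subset\Gamma$, let $\underline{K}=\varprojlim_{K'}K/K'$ be the associated affine scheme over $\FF$, where $K'$ runs over the open normal subgroups of $K$. The ring $\LL(\Gamma(\underline{K},\Ocal))$ consists of the continuous maps $K\to\bk$. Hence the action of $K$ comes from a morphism $\underline{K}\times X\to X$. Let $\Scal$ be the set of quasi-compact locally closed subschemes of the $X_n$ which are stable under some $\underline{K}$. It is independent of the presentation of $X$, and $\Gamma$ acts on it.

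\begin{lemma}\label{lem-cofinal}
Every morphism from a quasi-compact perfect scheme $Q$ to $X$ factors through a member of $\Scal$. In particular, $\Scal$ is directed by inclusion.
\end{lemma}

\begin{proof}
Fix $K$. The morphism $\underline{K}\times Q\to X$ factors through some $X_n$. Let $Q'$ be the reduced closure of its image. It is the smallest closed subfunctor of $X$ through which this morphism factors, so it is stable under every element of $K$. Since $\underline{K}\times Q'$ is reduced and has $K\times|Q'|$ as its set of points, $Q'$ is stable under $\underline{K}$. Choose a quasi-compact open subset $O\subset Q'$ containing the image of $Q$. Then $\bigcup_{\gamma\in K}\gamma O$ is open in $Q'$ and stable under $\underline{K}$. It is quasi-compact, being the image of $\underline{K}\times O$.
\end{proof}

Fix a prime $\ell\neq p$. For $Q\in\Scal$, we put
\[
H^i(Q)=\varinjlim_{Q\to Q_0}H^i(Q_0,\overline{\QQ}_\ell),
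\]
where the limit runs over all morphisms to $\FF$-schemes $Q_0$ of finite type. The limit is filtered, because such schemes admit finite inverse limits.

\begin{lemma}
If $Q\in\Scal$ is stable under $\underline{K}$, then $H^i(Q)$ is a smooth representation of $K$.
\end{lemma}

\begin{proof}
Let $f\colon Q\to Q_0$ be as above. Since $Q$ is quasi-compact and separated, and $Q_0$ is of finite presentation, the composition $\underline{K}\times Q\to Q\to Q_0$ factors through $K/K'\times Q$ for some open normal subgroup $K'$. Then $f\circ\gamma=f$ for all $\gamma\in K'$, so $K'$ fixes the image of $H^i(Q_0,\overline{\QQ}_\ell)$.
\end{proof}

Let $H_i(Q)$ be the smooth contragredient of $H^i(Q)$. It does not depend on $K$, and it is covariant for inclusions and for translations by $\Gamma$. We obtain:

\begin{corollary}\label{cor-homology}
For all $i\geq 0$, the space $H_i(X_U,\overline{\QQ}_\ell)=\varinjlim_{Q\in\Scal}H_i(Q)$ is a smooth representation of $G(k)\times M(k)$.
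\end{corollary}

\begin{rmk}
Suppose that $Q$ is the inverse limit of perfections of smooth affine varieties $Q_h$ of dimension $d_h$. Then $H^i(Q)=\varinjlim_h H^i(Q_h,\overline{\QQ}_\ell)$, and the dual of the $h$-th term is $H_c^{2d_h-i}(Q_h,\overline{\QQ}_\ell)(d_h)$. These are the groups from which the homology is built in \cite{Lus} and \cite{Boy}.
\end{rmk}

\section{Representability by a scheme}

In this section, we use the setting of \S\ref{subsec-Xw} with $b=1$. Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$ with respect to $T$. Let $V$ be the $a$-adic completion of $\FF[a^{1/p^\infty}]$, where $a$ is an indeterminate. It is a perfect valuation ring with residue field $\FF$. By \emph{specialization}, we mean base change along $V\to\FF$.

\subsection{A boundedness criterion}

\begin{lemma}\label{lem-bounded}
Let $X$ be a perfect scheme, let $\theta\colon X\to L\PP^{N-1}$ be a morphism, and let $x\in X(\FF)$. Let $e\in\bk^N$ span the line $\theta(x)$. Then there is a constant $C$ with the following property. If $x'\in X(V)$ specializes to $x$, and if $e'\in\LL(V)^N$ generates $\theta(x')$ and specializes to $e$, then $\|e'\|\leq C$.
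\end{lemma}

\begin{proof}
Let $\Spec R$ be an affine open neighborhood of $x$. The restriction of $\theta$ to it is a direct summand of rank one of $\LL(R)^N$, which is the image of an idempotent matrix $\pi$. Since $V$ is local, $x'$ factors through $\Spec R$. The base change of $\pi$ along $x'$ has the form $e'\psi$, where $\psi$ is a row vector with $\psi e'=1$. Specializing this relation, we get $1\leq\|\psi\|\,\|e\|$. Since the norm of $\LL(V)$ is multiplicative, we also have $\|e'\|\,\|\psi\|=\|e'\psi\|\leq\|\pi\|$. So we can take $C=\|\pi\|\,\|e\|$.
\end{proof}

\subsection{The Lang equation}

\begin{lemma}\label{lem-Lang}
Let $h\in LU^-(V)$ be congruent to $1$ modulo $[a]$. Then there is $u\in LU^-(V)$ such that $u^{-1}\sigma(u)=h$ and $u\equiv h^{-1}$ modulo $[a]^2$.
\end{lemma}

\begin{proof}
We embed $U^-$ over $k$ in a group of unipotent triangular matrices. After conjugating the embedding by a diagonal matrix over $k$, we may assume that $h$ has entries in $\WW(V)$. Then $h-1$ has entries in $[a]\LL(V)\cap\WW(V)=[a]\WW(V)$. Hence $\sigma^n(h)\equiv 1$ modulo $[a]^{q^n}\WW(V)$. The ring $\WW(V)$ is $(\varpi,[a])$-adically complete, and therefore $[a]$-adically complete. So the product
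\[
g=h\,\sigma(h)\,\sigma^2(h)\cdots
\]
converges $[a]$-adically. By continuity, $g$ satisfies the equations defining $U^-$, and $g=h\sigma(g)$. Furthermore, $g\equiv h$ modulo $[a]^q$. We take $u=g^{-1}$.
\end{proof}

\subsection{Periodic galleries}

Fix a reduced expression $w=s_1\cdots s_l$ with $l\geq 1$, and define $s_n\in S$ for all $n\in\ZZ$ by $s_{n+l}=\sigma(s_n)$. We have an isomorphism
\begin{equation}\label{eq-gallery}
\Ocal(s_1)\times_{\Bcal}\cdots\times_{\Bcal}\Ocal(s_l)\xrightarrow{\ \sim\ }\Ocal(w).
\end{equation}
Hence $x\in X_w(1)(R)$ is joined to $\sigma(x)$ by a unique gallery $x=x_0,x_1,\dots,x_l=\sigma(x)$ in $L\Bcal(R)$ with $(x_{n-1},x_n)\in L\Ocal(s_n)(R)$. This defines morphisms $X_w(1)\to L\Bcal$, $x\mapsto x_n$.

We record the position of a gallery with respect to the cells $C_v=U^-\dot{v}B/B$, following Deodhar (\cite{Deo}); see also \cite{Dud} for classical Deligne--Lusztig varieties. Let $\alpha$ be a simple root with reflection $s$, and let $v\in W$ satisfy $v<vs$. We write $u_\beta\colon\GG_{\mathrm{a}}\to G_{\bk}$ for a parametrization of the root group of a root $\beta$. Every line of type $s$ in $\Bcal$ through a $\bk$-point of $C_v\cup C_{vs}$ has the form
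\begin{equation}\label{eq-line}
\{g\,u_{-v\alpha}(c)\,\dot{v}B\mid c\in\AA^1\}\cup\{g\,\dot{v}\dot{s}B\},\qquad g\in U^-(\bk).
\end{equation}
The first part lies in $C_v$, and the remaining point lies in $C_{vs}$.

\begin{definition}
A sequence $(v_n)_{n\in\ZZ}$ in $W$ is admissible if, for all $n$, we have $v_{n+l}=\sigma(v_n)$ and one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $v_n=v_{n-1}s_n$.
\item $v_n=v_{n-1}<v_{n-1}s_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-realize}
If $(v_n)$ is admissible, then there is $x\in X_w(1)(\FF)$ with $x_n\in C_{v_n}(\bk)$ for $0\leq n\leq l$.
\end{lemma}

\begin{proof}
Start from any $y_0\in C_{v_0}(\bk)$. By \eqref{eq-line}, we can choose successively $y_n\in C_{v_n}(\bk)$ with $(y_{n-1},y_n)\in\Ocal(s_n)$. Both $y_l$ and $\sigma(y_0)$ lie in $C_{\sigma(v_0)}(\bk)$, so $y_l=h\sigma(y_0)$ for some $h\in U^-(\bk)$. The group $U^-$ is split unipotent over $k$, and $\sigma-1$ is surjective on $\bk$. Hence $h=g^{-1}\sigma(g)$ for some $g\in U^-(\bk)$. Then $(gy_n)_{0\leq n\leq l}$ is a gallery from $x=gy_0$ to $\sigma(x)$.
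\end{proof}

\begin{lemma}\label{lem-walk}
If $w$ is not a partial Coxeter element, then there is an admissible sequence $(v_n)$ such that $v_j<v_{j+1}$ for some $0\leq j<l$.
\end{lemma}

\begin{proof}
There is a $\sigma$-orbit $J\subset S$ which contains $s_n$ for exactly $m\geq 2$ indices $1\leq n\leq l$. The Dynkin diagram of $J$ has connected components $J_i=\sigma^i(J_0)$ for $0\leq i<d$. Either $J_0$ is of type $A_1$, or it is of type $A_2$ and $\sigma^d$ exchanges its two elements.

Let $(n_r)_{r\in\ZZ}$ be the increasing sequence of the indices $n$ with $s_n\in J_0$, and put $t_r=s_{n_r}$. We have $n_{r+m}=n_r+dl$ and $t_{r+m}=\sigma^d(t_r)$. If two consecutive $t_r$ are equal, we renumber so that $t_0=t_1$, and put $\varepsilon=1$. Otherwise, $J_0$ is of type $A_2$ and the $t_r$ alternate. In this case $m$ is odd, so $m\geq 3$, and we put $\varepsilon=2$. In both cases, we have $\varepsilon<m$, and $t_\varepsilon$ is the first repetition of $t_0$.

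We define a sequence in the subgroup generated by $J_0$ by
\[
y_n=\begin{cases}
t_{rm}&\text{if } n_{rm}\leq n<n_{rm+\varepsilon}\text{ for some } r\in\ZZ,\\
1&\text{otherwise.}
\end{cases}
\]
It satisfies (i) at the indices $n_{rm}$ and $n_{rm+\varepsilon}$, and (ii) at all other indices. Moreover, $y_{n+dl}=\sigma^d(y_n)$. Put
\[
v_n=\prod_{i=0}^{d-1}\sigma^i(y_{n-il}).
\]
The factors commute, and $v_{n+l}=\sigma(v_n)$. If $s_n\notin J$, then (ii) holds at $n$. If $s_n\in J_i$, then only the $i$-th factor can change at $n$, and (i) or (ii) follows from the same property of $(y_n)$ at the index $n-il$. Hence $(v_n)$ is admissible. Finally, we have $v_{n_0-1}<v_{n_0}$, and we can translate this index by a multiple of $l$.
\end{proof}

\subsection{Unbounded deformations}

\begin{theorem}\label{thm-notscheme}
Assume that $w$ is not a partial Coxeter element. Then $X_w(1)$ is not a scheme. Furthermore, there is a lift $\dot{w}$ such that $\dot{X}_{\dot{w}}(1)$ is not a scheme.
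\end{theorem}

\begin{proof}
Take $(v_n)$ and $j$ as in Lemma \ref{lem-walk}, and $x\in X_w(1)(\FF)$ as in Lemma \ref{lem-realize}. Put $v=v_j$ and $s=s_{j+1}$, and let $\alpha$ be the simple root of $s$. By \eqref{eq-line}, there is $g\in U^-(\bk)$ with $x_j=g\dot{v}B$ and $x_{j+1}=g\dot{v}\dot{s}B$. Consider the one-parameter subgroup
\[
\eta\colon\GG_{\mathrm{a}}\to U^-_{\bk};\quad c\mapsto g\,u_{-v\alpha}(c)\,g^{-1}.
\]
It fixes $x_{j+1}$, because $(vs)^{-1}(-v\alpha)=\alpha$ is positive. Therefore
\begin{equation}\label{eq-bent}
x_0,\ \dots,\ x_j,\ \eta(c)x_{j+1},\ \dots,\ \eta(c)x_l
\end{equation}
is a gallery of type $(s_1,\dots,s_l)$ over $\bk[c]$.

Choose an equivariant closed immersion $\Bcal\subset\PP^{N-1}$, where $G_{\bk}$ acts linearly on $\bk^N$, and let $e$ span the line $x_j$. Write $\eta(c)e=e+ce_1+c^2e_2+\cdots$. The map $c\mapsto\eta(c)x_j$ is an immersion, so $e_1\neq 0$.

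For $m\geq 0$, put $h_m=\eta([a]\varpi^{-m})\in LU^-(V)$. Let $u_m$ be given by Lemma \ref{lem-Lang} for $h_m$. It specializes to $1$. We substitute $c=[a]\varpi^{-m}$ in \eqref{eq-bent} and translate by $u_m$. This gives a gallery from $u_mx$ to $u_mh_m\sigma(x)=\sigma(u_mx)$. Hence $u_mx$ is a point of $X_w(1)(V)$ which specializes to $x$, and the $j$-th term of its gallery is generated by $u_me$. Since $u_m\equiv h_m^{-1}$ modulo $[a]^2$, we have
\[
u_me=e+[a]f_m,
\]
where $f_m\in\LL(V)^N$ specializes to $-\varpi^{-m}e_1$. Thus $\|u_me-e\|=\|f_m\|\geq q^m\|e_1\|$, and the vectors $u_me$ are unbounded. By Lemma \ref{lem-bounded}, applied to the morphism $x\mapsto x_j$, the functor $X_w(1)$ is not a scheme.

For the second assertion, write $x=\gamma B$ with $\gamma\in G(\bk)$, and let $\dot{w}$ be the lift of $w$ such that $\gamma^{-1}\sigma(\gamma)\in U\dot{w}U$. By \eqref{eq-bent}, the morphism $c\mapsto\gamma^{-1}\eta(c)\sigma(\gamma)$ takes values in $B\dot{w}B=U\dot{w}TU$. Its component in $T$ is constant, since every morphism $\AA^1\to T$ is constant. So it takes values in $U\dot{w}U$. It follows that $u_m\gamma U$ is a point of $\dot{X}_{\dot{w}}(1)(V)$ which lies over $u_mx$ and specializes to $\gamma U$. We conclude by Lemma \ref{lem-bounded} again.
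\end{proof}

\section{Examples}\label{sec-examples}

\subsection{The punctured plane}\label{ex-plane}

Let $Y=\AA^2\setminus\{0\}$, which is $G/U$ for $G=\SL_2$. Let $R=\FF[a^{1/p^\infty}]$ and $f=[a]-\varpi\in\LL(R)$. The coefficients of $f$ generate $R$. However, $f$ is not a unit, because $R$ is a domain and the leading coefficient of $f$ is not a unit. So the point $(f,0)\in L\AA^2(R)$ lies in $LY$ over every residue field of $R$, but not over $R$. Hence $LY$ is not open in $L\AA^2$, and Proposition \ref{prop-ideal} fails without the assumption on $\sigma(I)$.

For the identity correspondence of $Y$, the functor $\Fix(Y)=\dot{X}_1(1)$ is the scheme attached to the locally profinite set $k^2\setminus\{0\}$. It is open, but not closed, in $\Fix(\AA^2)$.

\subsection{An elliptic element which is not of minimal length}\label{ex-elliptic}

Let $k'/k$ be the unramified extension of degree $4$, and $G=\Res_{k'/k}\SL_3$. We have $W=\mathfrak{S}_3^4$, with $\sigma(w_1,w_2,w_3,w_4)=(w_2,w_3,w_4,w_1)$. Let $s,t$ be the simple reflections of $\mathfrak{S}_3$, and put
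\[
w=(s,\ st,\ t,\ ts).
\]
Every component of $(w\sigma)^4$ is conjugate to $s\cdot st\cdot t\cdot ts=ts$. Hence $w$ is elliptic. Every left descent of $\sigma(w)$ is a right descent of $w$. Therefore the product $w\,\sigma(w)\cdots\sigma^n(w)$, taken in the braid monoid, is in left-greedy normal form for all $n$. Its first factor is not the longest element of $W$, so it is never divisible by that element. Thus the divisibility condition recalled in the introduction fails. Theorems \ref{thm-main} and \ref{thm-flag} show that $\dot{X}_{\dot{w}}(b)$ and $X_w(b)$ are nevertheless ind-schemes.

\subsection{The case of $G=\Sp_4$}

Let $s,t$ be the simple reflections and $w=stst$. This element acts as $-1$. So it is elliptic, and it has minimal length in its conjugacy class, of which it is the only element. The sequence of Lemma \ref{lem-walk} is $(v_0,\dots,v_4)=(1,s,s,1,1)$. By Theorem \ref{thm-notscheme}, the ind-scheme $X_w(1)$ of Borel subgroups opposite to their Frobenius transform is not a scheme. In particular, it is not a disjoint union of translates of its integral part, in contrast with $X_{st}(1)$.

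\end{document}
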